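\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6in,8.6in},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{den}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Nonuniqueness for the normalized $p$-Laplacian evolution]{Nonuniqueness for the normalized $p$-Laplacian evolution\\ with initial data of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Tychonoff's uniqueness theorem fails for the evolution governed by the normalized, or game-theoretic, $p$-Laplacian, for every $p\in(1,2)$ and in every dimension $N\ge3$. The equation is uniformly parabolic, and yet there are smooth initial data of polynomial growth from which a continuum of viscosity solutions of polynomial growth emanates. These solutions stay at bounded distance from one another on bounded time intervals, and they are distinguished by a function of time which can be prescribed at infinity along a half-line. For some values of $p$ the growth is less than quadratic. On the other hand, for every $p\in(1,\infty)$ we prove uniqueness in the whole Tychonoff class when the gradient of the datum grows at most like a power smaller than one.
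\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

We study uniqueness of unbounded viscosity solutions of the Cauchy problem
\begin{equation}\label{cp}
\begin{cases}
u_t=\cN u & \text{in } \R^N\times(0,T),\\
u=u_0 & \text{on } \R^N\times\{0\},
\end{cases}
\end{equation}
where $1<p<\infty$ and $\cN$ is the \emph{normalized $p$-Laplacian}
\[
\cN u:=|Du|^{2-p}\operatorname{div}\big(|Du|^{p-2}Du\big)=\Delta u+(p-2)\,\frac{D^2u\,Du\cdot Du}{|Du|^2}\,.
\]
This operator governs tug-of-war games with noise \cite{PS,MPR}, and the evolution is used in image processing \cite{Do}. Its local theory is well developed: see \cite{BG2,BBP} for the Dirichlet problem and \cite{JS} for H\"older continuity of the gradient. We are interested in the growth at infinity under which $u_0$ determines $u$.

For $p=2$ the answer is classical. By Tychonoff's theorem \cite{Ty}, the heat equation has at most one solution with given datum in the class
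\begin{equation}\label{tych}
|u(X,t)|\le Ce^{A|X|^2},
\end{equation}
and T\"acklind \cite{Ta} found the optimal, slightly larger, class. It is natural to expect the same for $p\ne2$. The equation in \eqref{cp} is uniformly parabolic, has the scaling of the heat equation, and is linear on functions of one space variable. Moreover, Banerjee and Garofalo \cite[Theorem 4.2]{BG1} proved a maximum principle of Tychonoff type for it (see also \cite{Ga}), so that solutions satisfying \eqref{tych} can be compared with constants.

Much less is known about the comparison of two solutions. The general theorem of Giga, Goto, Ishii and Sato \cite{GGIS} covers uniformly continuous data and solutions of at most linear growth. For other quasilinear equations, such as mean curvature flow of graphs, uniqueness under restricted polynomial conditions on the datum is proved in \cite{BBBL}. In the limiting case $p=\infty$, Juutinen and Kawohl \cite{JK} treat linear growth, while Leonori and Urbano \cite{LU} name the T\"acklind class as the goal and state uniqueness under polynomial growth. Their argument uses a bound $u(X,t)-v(Y,t)\le C(1+|X-Y|^\kappa)$ \cite[Lemma 2.3]{LU} which fails for $u=v=X_1^2+2t$, so it cannot be carried over to \eqref{cp}. As far as we know, for no $p\in(1,\infty)$ other than $2$ has it been decided whether \eqref{tych}, or even polynomial growth, implies uniqueness when $N\geq2$.

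The difficulty is that the difference of two solutions formally solves a linear equation with a drift of size $|D^2u|/|Du|$. No bound on the size of $u$ controls this drift near critical points. For linear equations, a large drift can make the associated diffusion reach infinity in finite time, and then bounded solutions are not unique (see \cite{Gr}). The same happens for the porous medium equation on manifolds of very negative curvature, where a function of time can be prescribed at infinity \cite[Remark 2.4]{GMP}. In those examples the effect is built into the coefficients or the geometry. In \eqref{cp} it would have to be produced by the datum alone.

\smallskip

We prove that this does happen when $1<p<2$ and $N\ge3$. Theorem \ref{main} gives an explicit exponent $\kappa_*(p)$ and, for each $\kappa>\kappa_*(p)$, a smooth datum $u_0=O(|X|^\kappa)$ with infinitely many solutions $u_f=O(|X|^\kappa)$. They are indexed by increasing functions $f$ of time and, for small $t$, they satisfy
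\[
\lim_{z\to+\infty}u_f(ze_3,t)=f(t).
\]
Hence Tychonoff's theorem fails for values of $p$ arbitrarily close to $2$, although Tychonoff's maximum principle holds. For $p=6/5$ one has $\kappa_*=\sqrt{8/3}<2$. In the opposite direction, Theorem \ref{uniq} shows that \eqref{tych} is a uniqueness class for every $p$ if $|Du_0|=O(|X|^b)$ with $b<1$.

The counterexample rests on two stationary barriers. They are built around a half-line of degenerate saddle points of an approximately $p$-harmonic function. One is a strict subsolution, the other is nearly a supersolution, and the gap between them closes at infinity.

\smallskip

The paper is organized as follows. Section \ref{stat} collects the facts on viscosity solutions that we need and states the results. Section \ref{non} contains the construction of the barriers and the proof of nonuniqueness. Uniqueness is proved in Section \ref{uni}.

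\section{Preliminaries and statements of the main results}\label{stat}

\subsection{Notation and viscosity solutions}
We write $\br X:=(1+|X|^2)^{1/2}$, and $B_R$ for the ball of radius $R$ centred at the origin. The letters $c,C$ denote positive constants that may change from line to line. For $\xi\ne0$ and a symmetric matrix $H$, set
\[
a(\xi):=I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}\,,\qquad F(\xi,H):=\tr\big(a(\xi)H\big),
\]
so that $\cN u=F(Du,D^2u)$. Let $F^\pm:=F$ for $\xi\neq0$, and let $F^+(0,H)$ and $F^-(0,H)$ be the maximum and the minimum of $F(e,H)$ over unit vectors $e$. There is $c_0=c_0(N,p)$ such that
\begin{align}
|F^\pm(\xi,H+H')-F^\pm(\xi,H)|&\le c_0|H'|, \label{lipH}\\
|F^\pm(\xi+\xi',H)-F(\xi,H)|&\le c_0|H|\,|\xi'|/|\xi|\qquad\text{for all }\xi\ne0,\ \xi'\in\R^N. \label{lipxi}
\end{align}

\begin{den}
A continuous function $u$ is a subsolution of $u_t=\cN u$ if $\varphi_t\le F^+(D\varphi,D^2\varphi)$ at every local maximum point of $u-\varphi$, for all smooth $\varphi$. It is a supersolution if $\varphi_t\ge F^-(D\varphi,D^2\varphi)$ at every local minimum point, and a solution if it is both. Solutions of \eqref{cp} are required to be continuous up to $t=0$.
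\end{den}

By \eqref{lipH}, if a smooth function $\Psi$ satisfies
\begin{equation}\label{crude}
\Psi_t\ge c_0|D^2\Psi|,
\end{equation}
then $\Psi$ is a supersolution and $-\Psi$ is a subsolution. Condition \eqref{crude} is preserved under sums. For $\kappa>0$ it holds for $(\br X^2+\Lambda t)^{\kappa/2}$, provided $\Lambda=\Lambda(N,p,\kappa)$ is large.

The following facts are known: see \cite{CGG,GGIS} for (i), \cite{BG2,BBP} for (ii), and \cite{JS,CIL} for (iii).

\begin{pro}\label{known}
Let $1<p<\infty$ and $0<T<\infty$.
\begin{enumerate}
\item[(i)] Let $\mathcal O\subset\R^N$ be open and bounded. If $u,v\in C(\overline{\mathcal O}\times[0,T])$ are a subsolution and a supersolution in $\mathcal O\times(0,T)$, and $u\le v$ on the parabolic boundary, then $u\le v$.
\item[(ii)] Every continuous function on the parabolic boundary of $B_R\times(0,T)$ is the trace of a solution in $C(\overline B_R\times[0,T])$.
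\item[(iii)] A locally bounded family of solutions in an open set is locally equicontinuous, and locally uniform limits of solutions are solutions.
\end{enumerate}
\end{pro}

\subsection{The growth exponent}
Let $1<p<2$. For an integer $k\ge2$, let $\gamma_k$ be the positive root of
\begin{equation}\label{gamma}
(p-1)(2k-1)\,\gamma^2=(k-1)^2(p\gamma+1).
\end{equation}
Clearly $\gamma_k\to\infty$ as $k\to\infty$. From now on $k$ is the least integer $\ge2$ for which $\gamma:=\gamma_k$ satisfies
\begin{equation}\tag{\emph H}\label{H}
(2-p)\,\gamma>2,
\end{equation}
and we define
\[
\kappa_*(p):=\gamma-1.
\]
Note that $\gamma>2$. For $p=6/5$ one finds $k=2$ and $\kappa_*=\sqrt{8/3}$, while $\kappa_*(p)\sim2/(2-p)$ as $p\uparrow2$.

\subsection{Nonuniqueness and uniqueness results}
Let
\[
\mathcal A:=\big\{f\in C^1([0,\infty)):\ f(0)=0,\ 1\le f'\le2\big\}.
\]

\begin{thm}[Nonuniqueness]\label{main}
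Let $1<p<2$, $N\ge3$ and $\kappa>\kappa_*(p)$. There exist $T_0,C>0$ and $u_0\in C^\infty(\R^N)$, with $|u_0|+|Du_0|\le C\br X^\kappa$, such that the following holds. For every $f\in\mathcal A$, problem \eqref{cp} has a solution $u_f$ in $\R^N\times[0,\infty)$ satisfying
\begin{equation}\label{growth}
|u_f(X,t)|\le C(1+|X|+t)^\kappa
\end{equation}
and
\begin{equation}\label{trace}
\lim_{z\to+\infty}u_f(ze_3,t)=f(t)\qquad\text{uniformly for } t\in[0,T_0].
\end{equation}
Moreover, for all $f,g\in\mathcal A$,
\begin{equation}\label{order}
u_f(X,t)-u_g(X,t)\le\max_{[0,t]}(f-g).
\end{equation}
In particular, for every $T>0$ problem \eqref{cp} has a continuum of solutions of polynomial growth whose differences are bounded.
\end{thm}

The next result shows that the datum in such an example must have a large gradient.

\begin{thm}[Uniqueness]\label{uniq}
Let $1<p<\infty$ and $N\ge1$. Let $u_0$ be locally Lipschitz, with $|Du_0|\le C\br X^b$ for some $b\in[0,1)$. Then problem \eqref{cp} has at most one solution that satisfies \eqref{tych} for some $A,C>0$.
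\end{thm}

\begin{oss}
For $1<p<2$ and $N\ge3$, the critical power for the growth of $Du_0$ therefore lies in $[1,\kappa_*(p)]$. We do not determine it. The construction needs \eqref{H} and three space variables. It leaves open whether \eqref{tych} is a uniqueness class for all data when $2<p\le\infty$, or when $N=2$.
\end{oss}

\section{Nonuniqueness: proofs}\label{non}

Throughout this section $1<p<2$ and, until the last step, $N=3$. We write $X=(x,z)\in\R^2\times\R$ and $\rho:=|x|$.

\subsection{Outline of the strategy}
In a neighbourhood of the positive $z$-axis we look for functions $\underline w<\overline w$ with $\cN\underline w\ge3$ and $\cN\overline w\le1/2$, both tending to zero along the axis. For $f\in\mathcal A$, the functions $\underline w+f(t)$ and $\overline w+f(t)$ are then a subsolution and a supersolution. They enclose the same datum for every $f$, and they force \eqref{trace}.

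Both barriers are perturbations of $z^KU_0(x)$, where $U_0$ is a planar $p$-harmonic function, homogeneous of degree $\gamma+1$. The following heuristic explains this choice and is not used in the proofs. The linearization of $\cN$ at $U_0$ is symmetric with respect to the weight $|DU_0|^{p-2}$, and by \eqref{H} this weight is not integrable at the origin. The associated diffusion is therefore trapped at the saddle point, so that a moderate perturbation at distance one is hardly felt there. This gives $\overline w$. A small slope in the direction of $z$ removes the critical point, and then a perturbation of the same size moves the value on the axis at unit speed. If $K$ is large, the slope needed is integrable in $z$. This gives $\underline w$.

The terms $D^2(z^KU_0)$ are much larger than the constants $3$ and $1/2$, so they must cancel accurately. For this reason we need an exact profile $U_1$ for the tilted saddle (Lemma \ref{profiles}), and a high-order correction of $z^KU_0$ (Lemma \ref{leader}).

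\subsection{Planar profiles}
For $i\in\{0,1\}$, $q\in\R^2$ and $r>0$, let
\[
a_i(q):=I+(p-2)\frac{q\otimes q}{|q|^2+i}\,,\qquad c_i(r):=1+(p-2)\frac{r^2}{r^2+i}\in[p-1,1].
\]
Thus $\cN\big(U(x)+iz\big)=\tr\big(a_i(DU)D^2U\big)$. The function $U_0$ below is the homogeneous solution of Krol' \cite{Kr} and Aronsson \cite{Ar}. We obtain both profiles by the classical hodograph method (see e.g.~\cite{IM}).

\begin{lem}\label{profiles}
There exist $U_0\in C^2(\R^2)\cap C^\infty(\R^2\setminus\{0\})$, homogeneous of degree $\gamma+1$, and $U_1\in C^\infty(\R^2)$, with $DU_1(0)=0$, such that for $i=0,1$
\begin{equation}\label{Ui}
\tr\big(a_i(DU_i)D^2U_i\big)=0,\qquad DU_i\ne0,\qquad\det D^2U_i<0\qquad\text{in }\R^2\setminus\{0\}.
\end{equation}
Moreover, $V:=U_1-U_0$ satisfies
\begin{equation}\label{V}
|D^jV(y)|\le C|y|^{1-j}\qquad\text{for }|y|\ge1,\ 0\le j\le3.
\end{equation}
\end{lem}

\begin{proof}
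Set $m:=k/(k-1)$ and $n:=1+1/\gamma$. Then \eqref{gamma} reads $n(n-1)+(p-1)(n-m^2)=0$, and in particular $1<n<m^2$. Consider the equation
\begin{equation}\label{ode}
r^2\phi''+c_i(r)\,(r\phi'-m^2\phi)=0,\qquad r>0 .
\end{equation}
For $i=0$ we take the solution $\phi=r^n$. For $i=1$ the origin is a regular singular point with indices $\pm m$, and we take a positive multiple of the solution asymptotic to $r^m$. The function $g:=r\phi'/\phi$ solves
\[
rg'=-g(g-1)-c_i(r)(g-m^2).
\]
The right-hand side is positive at $g=1$ and negative at $g=m^2$. Hence, in both cases, $1<g<m^2$ and $\phi>0$ on $(0,\infty)$. For $i=1$ we also have
\[
r(g-n)'=-(g+n+p-2)(g-n)-\frac{2-p}{1+r^2}\,(g-m^2),
\]
with $g+n+p-2>p>1$, so that $g-n=O(1/r)$ as $r\to\infty$. We can therefore normalize $\phi$ so that $\phi=r^n(1+O(1/r))$. Differentiating \eqref{ode} then gives
\begin{equation}\label{phi}
(r\partial_r)^j(\phi-r^n)=O(r^{n-1})\qquad\text{as }r\to\infty,\text{ for all }j\ge0.
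\end{equation}

Let $\Sigma$ be the $(k-1)$-fold cover of the punctured $q$-plane, with polar coordinates $r>0$ and $\vartheta\in\R/2\pi(k-1)\mathbb Z$. The function $v_i:=\phi(r)\cos m\vartheta$ is well defined on $\Sigma$. In complex notation its gradient is
\[
Dv_i=\frac\phi r\,e^{\mathrm i\vartheta}\big(g\cos m\vartheta-\mathrm i\,m\sin m\vartheta\big),
\]
and in the orthonormal polar frame its Hessian is
\[
D^2v_i=\frac{\phi}{r^2}\begin{pmatrix}c_i\,(m^2-g)\cos m\vartheta&-m(g-1)\sin m\vartheta\\ -m(g-1)\sin m\vartheta&-(m^2-g)\cos m\vartheta\end{pmatrix}.
\]
Thus $\det D^2v_i<0$. Furthermore $|Dv_i|$ is comparable to $\phi/r$, which tends to $0$ as $r\to0$ and to $\infty$ as $r\to\infty$. So $Dv_i:\Sigma\to\R^2\setminus\{0\}$ is a proper local diffeomorphism, hence a covering map. The image of the loop $\{r=1\}$ has winding number $(k-1)-k=-1$. It follows that $Dv_i$ is a diffeomorphism.

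Define $U_i$ as the Legendre transform of $v_i$, that is, $U_i(y):=q\cdot y-v_i$ at $y=Dv_i$. Then $DU_i=q$ and $D^2U_i=(D^2v_i)^{-1}$. In the polar frame $a_i(q)=\operatorname{diag}(c_i,1)$, so the formula for $D^2v_i$ gives \eqref{Ui}. Both $U_i$ and $DU_i$ tend to zero as $y\to0$, so $U_i\in C^1(\R^2)$. The function $U_0$ is homogeneous of degree $n/(n-1)=\gamma+1>2$, hence of class $C^2$. The function $U_1$ solves
\[
\operatorname{div}\big((1+|DU_1|^2)^{(p-2)/2}DU_1\big)=0
\]
away from the origin, and weakly in $\R^2$ because the vector field is locally bounded. This equation is smooth and nondegenerate, so $U_1\in C^\infty(\R^2)$ by elliptic regularity.

Finally, by \eqref{phi}, the functions $L^{-n}v_1(Lq)$ and $v_0(q)$ differ by $O(1/L)$ in $C^5(\{1/4\le r\le4\})$ as $L\to\infty$. Their Legendre transforms are $L^{-n}U_1(L^{n-1}y)$ and $U_0(y)=L^{-n}U_0(L^{n-1}y)$. By the inverse function theorem these differ by $O(1/L)$ in $C^3$ on $Dv_0(\{1/2\le r\le2\})$. Scaling back, we get \eqref{V}.
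\end{proof}

Let $\mathcal L_i$ be the linearization of the equation in \eqref{Ui}, namely
\[
\mathcal L_iW:=\tr\big(a_i(DU_i)D^2W\big)+\sum_{l=1}^2\tr\big(\partial_{q_l}a_i(DU_i)D^2U_i\big)\,\partial_lW .
\]
We find barriers for $\mathcal L_i$ among the functions of $|DU_i|$. That such functions satisfy good equations in the plane is well known; compare \cite{Al}.

\begin{lem}\label{linear}
Let $2<\overline s<(2-p)\gamma<\underline s<\gamma$.
\begin{enumerate}
\item[(i)] The function $\overline W:=|DU_0|^{\overline s/\gamma}\in C^2(\R^2)$ is homogeneous of degree $\overline s$. For $y\ne0$ it is positive and satisfies $\mathcal L_0\overline W\le-c|y|^{\overline s-2}$.
\item[(ii)] There exists $\underline W\in C^\infty(\R^2)$ such that $\mathcal L_1\underline W\ge4\br y^{\underline s-2}$ and $|D^j\underline W|\le C\br y^{\underline s-j}$ for $0\le j\le2$.
\end{enumerate}
\end{lem}

\begin{proof}
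Write $H=D^2U_i$ and $a_i=a_i(DU_i)$. Since $\tr(a_iH)=0$, the Cayley--Hamilton theorem gives $Ha_iH=-(\det H)\adj a_i$. Differentiating the equation gives $\mathcal L_i(\partial_lU_i)=0$. By the chain rule, for smooth $h$ and $y\neq0$,
\begin{equation}\label{chain}
\mathcal L_i\big(h(|DU_i|)\big)=|\det H|\,\Big(h''(r)+c_i(r)\frac{h'(r)}r\Big),\qquad r=|DU_i|.
\end{equation}
For $i=0$ and $h=r^{\nu}$ with $\nu=\overline s/\gamma$, the bracket equals $\nu(\nu+p-2)r^{\nu-2}<0$. Then (i) follows by homogeneity.

For (ii), let $\nu=\underline s/\gamma>2-p$. Since $\mathcal L_1|y|^2=4$ at the origin, there is $\delta>0$ such that $\mathcal L_1|y|^2\ge1$ for $|y|\le\delta$. Let $r_0:=\min_{|y|\ge\delta}|DU_1|>0$. Take a smooth nondecreasing function $\zeta$ which vanishes near $0$ and equals $1$ on $[r_0,\infty)$, and set
\[
h(r):=\int_0^r\zeta(s)s^{\nu-1}\,ds,\qquad W:=h(|DU_1|)\in C^\infty(\R^2).
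\]
The bracket in \eqref{chain} is at least $(\nu+p-2)\zeta(r)r^{\nu-2}$. By \eqref{V}, for large $|y|$ the quantities $|DU_1|$ and $|\det D^2U_1|$ are comparable to $|y|^\gamma$ and $|y|^{2\gamma-2}$. Hence $\mathcal L_1W\ge0$ everywhere, and $\mathcal L_1W\ge c\br y^{\underline s-2}$ for $|y|\ge\delta$. Again by \eqref{V}, $|D^jW|\le C\br y^{\underline s-j}$ for $j\le2$. Let $\chi\in C_c^\infty(\R^2)$ equal $1$ near $\{|y|\le\delta\}$. For small $\eta>0$, a large multiple of $W+\eta\chi|y|^2$ has the required properties.
\end{proof}

\subsection{An approximately $p$-harmonic function in three variables}
The next lemma uses expansions in powers and logarithms, as in Kondrat'ev's theory \cite{Ko}.

\begin{lem}\label{leader}
Let $K>0$. For $z_0$ large there is a $C^2$ function $P$ on $\{z\ge z_0,\ \rho\le z^{1/2}\}$ such that
\begin{equation}\label{P1}
\big|D^j\big(P-z^KU_0(x)\big)\big|\le Cz^{K-1}\rho^{\gamma+2-j}\qquad\text{for }0\le j\le2,
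\end{equation}
and
\begin{equation}\label{P2}
DP\neq0,\qquad|\cN P|\le C/z\qquad\text{for }\rho>0.
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal P_s$ be the space of finite sums of functions $|y|^s(\log|y|)^l\varphi(y/|y|)$, with $l\ge0$ an integer and $\varphi\in C^\infty(\mathbb S^1)$.

We first claim that $\mathcal L_0:\mathcal P_s\to\mathcal P_{s-2}$ is onto for every $s\in\R$. By homogeneity, $\mathcal L_0(|y|^\zeta\varphi)=|y|^{\zeta-2}A(\zeta)\varphi$ for $\zeta\in\mathbb C$. Here $A(\zeta)$ is a second-order operator on $\mathbb S^1$ with smooth coefficients, polynomial in $\zeta$, whose leading coefficient is positive and independent of $\zeta$. For each $j\ge0$ it is thus a holomorphic family of Fredholm operators $C^{j+2}(\mathbb S^1)\to C^j(\mathbb S^1)$ of index zero.

Fix $\overline s$ as in Lemma \ref{linear}, which gives $\varphi_0>0$ with $A(\overline s)\varphi_0<0$. Suppose that a real $\varphi$ in the kernel of $A(\overline s)$ is positive somewhere, and let $t:=\max(\varphi/\varphi_0)>0$. At a zero of $t\varphi_0-\varphi\ge0$ we get $0\le A(\overline s)(t\varphi_0-\varphi)<0$, which is absurd. Hence $A(\overline s)$ is invertible, and $A(\zeta)^{-1}$ is meromorphic by the analytic Fredholm theorem. The function
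\[
l!\,\operatorname{Re}\,\operatorname*{Res}_{\zeta=s}\ \frac{|y|^\zeta A(\zeta)^{-1}\varphi}{(\zeta-s)^{l+1}}
\]
belongs to $\mathcal P_s$, and $\mathcal L_0$ maps it to $|y|^{s-2}(\log|y|)^l\varphi$. The claim is proved.

Now let $\beta:=\gamma+1$, fix an integer $J\ge K+\beta$, and put
\[
P:=z^{K+\beta}\,\Theta(x/z),\qquad\Theta:=\sum_{j=0}^J\Theta_j,\qquad\Theta_0:=U_0,\quad\Theta_j\in\mathcal P_{\beta+2j}.
\]
Each derivative of $P$ lowers the power of $z$ by one. On the profile, an $x$-derivative acts as a derivative in $y=x/z$, and maps $\mathcal P_s$ to $\mathcal P_{s-1}$. A $z$-derivative acts as a constant minus $y\cdot D$, and preserves $\mathcal P_s$. The expression
\[
|DP|^2\cN P=|DP|^2\Delta P+(p-2)D^2P\,DP\cdot DP
\]
is cubic in $P$. Each of its monomials contains four derivatives, an even number of which are taken in $z$. Therefore it equals $z^{3(K+\beta)-4}$ times a finite sum $\sum_{j\ge0}E_j(y)$, with $E_j\in\mathcal P_{3\beta-4+2j}$.

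The monomials without $z$-derivatives give $|D\Theta|^2\tr(a_0(D\Theta)D^2\Theta)$. Hence, by \eqref{Ui}, $E_0=0$, and for $1\le j\le J$ the difference $E_j-|DU_0|^2\mathcal L_0\Theta_j$ depends only on $\Theta_0,\dots,\Theta_{j-1}$. By the claim we can choose $\Theta_1,\dots,\Theta_J$ successively so that $E_1=\dots=E_J=0$.

For small $|y|$ we have $|D^j(\Theta-U_0)|\le C|y|^{\beta+1-j}$, where one power of $|y|$ has absorbed the logarithms. This gives \eqref{P1}, shows that $P$ is $C^2$ across the axis, and implies $|D\Theta|\ge c|y|^{\beta-1}$. Consequently $|\cN P|\le Cz^{K+\beta-2}|y|^{\beta-1+2J}$, and \eqref{P2} follows because $|y|\le z^{-1/2}$.
\end{proof}

\subsection{Construction of the barriers}

\begin{pro}\label{barriers}
Let $\kappa>\kappa_*(p)$. There exist $\theta\in(0,1/2)$, $z_0>1$, $C>0$ and $C^2$ functions $\underline w,\overline w$ on
\[
\Omega:=\{z\ge z_0,\ \rho\le2z^\theta\}
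\]
with the following properties.
\begin{enumerate}
\item[(a)] $\underline w<\overline w$ and $|\underline w|+|\overline w|+|D\underline w|+|D\overline w|\le Cz^\kappa$ in $\Omega$.
\item[(b)] $\overline w(0,z)=0$, and $\underline w(0,z)\to0$ as $z\to\infty$.
\item[(c)] At every point of $\Omega$ and for every $\xi\in\R^3$,
\[
F^+(D\overline w+\rho\xi,D^2\overline w)\le\tfrac12+C|\xi|,\qquad F^-(D\underline w+\rho\xi,D^2\underline w)\ge3-C|\xi|.
\]
\end{enumerate}
\end{pro}

\begin{proof}
\emph{Step 1: parameters and definitions.} Since $\kappa>\gamma-1$, we can fix $\alpha>0$ and $\theta\in(0,1/2)$ such that
\[
K:=(\gamma-1)(1+2\alpha)\qquad\text{satisfies}\qquad K+\theta(\gamma+1)\le\kappa .
\]
Let $\lambda:=1+2\alpha-\alpha/\gamma\in(1+\alpha,1+2\alpha)$ and
\[
\varepsilon:=z^{-1-\alpha},\qquad\ell:=z^{-\lambda},\qquad\mu:=\ell/\varepsilon .
\]
Then $z^K\ell^\gamma=\varepsilon$, and $\mu\to0$ as $z\to\infty$. Fix $\tau\in(\lambda,1+2\alpha)$. By \eqref{H} we can take $\overline s,\underline s$ as in Lemma \ref{linear}, so close to $(2-p)\gamma$ that
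\begin{equation}\label{par1}
\lambda(\underline s-2)+\underline s-\overline s<\tau(\overline s-2).
\end{equation}
Finally we take $\omega>1+2\alpha$, so close to $1+2\alpha$ that
\begin{equation}\label{par2}
(\gamma-1)(\omega-1-2\alpha)<(\omega-\tau)(\overline s-2).
\end{equation}
With $P$ as in Lemma \ref{leader}, define
\begin{align*}
\overline w&:=P+z^{\tau(\overline s-2)}\,\overline W(x),\\
\underline w&:=P-\frac{z^{-\alpha}}\alpha+\varepsilon\ell\,V(x/\ell)+\ell^2\,\underline W(x/\ell).
\end{align*}
We enlarge $z_0$ finitely many times below, and no constant depends on it. In particular we assume $\rho\le z^{1/2}$ in $\Omega$. Note that $V\in C^2(\R^2)$, so \eqref{V} gives $|D^jV|\le C\br y^{1-j}$ on $\R^2$ for $j\le2$.

\smallskip
\emph{Step 2: order and size.} In $\Omega$ we have $\varepsilon\ell|V(x/\ell)|\le C\varepsilon(\ell+\rho)\le Cz^{-\alpha-1/2}$. By \eqref{par1} and $\rho\le z$, for large $z$ we also have
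\[
\ell^2|\underline W(x/\ell)|\le C\ell^2+Cz^{\lambda(\underline s-2)}\rho^{\underline s}\le C\ell^2+z^{\tau(\overline s-2)}\,\overline W(x).
\]
Hence $\overline w-\underline w\ge z^{-\alpha}/\alpha-Cz^{-\alpha-1/2}-Cz^{-2\lambda}>0$. Both $\tau(\overline s-2)$ and $\lambda(\underline s-2)$ are less than $K$. So all terms in $\overline w$ and $\underline w$, and their gradients, are $O(z^K(1+\rho)^{\gamma+1})$. This proves (a). Property (b) is clear from the definitions.

\smallskip
\emph{Step 3: normalized jets.} Fix a point of $\Omega$ and a length $d>0$, and let $G:=z^Kd^\gamma$. For a function $w$, set at that point
\[
\mathcal Jw:=G^{-1}(Dw,\,d\,D^2w),\qquad\text{so that}\qquad\cN w=\frac Gd\,F(\mathcal Jw)\quad\text{if }Dw\ne0.
\]
Let $\mathcal J^0w$ be obtained from $\mathcal Jw$ by replacing with zero all entries that contain a $z$-derivative. Put
\[
b:=\mathcal J^0(z^KU_0),\qquad b':=\mathcal JP-b .
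\]
By homogeneity, $b$ consists of the gradient and the Hessian of $U_0$ at $x/d$. Thus $F(b)=0$ if $x\ne0$. If $\rho\le d\le z$, then \eqref{P1} gives
\begin{equation}\label{bprime}
|b'|\le Cd/z .
\end{equation}

When $d/2\le\rho\le d$, the jet $b$ lies in a fixed compact subset of $\{(\xi,H):\xi\ne0\}$, an open set on which $F$ is smooth. In that case there are $c_1,C>0$ such that
\begin{equation}\label{second}
\big|F(b+b'+\pi+\pi')-F(b+b')-F(b+\pi)\big|\le C\big(|b'|\,|\pi|+|\pi'|\big)
\end{equation}
whenever $|b'|,|\pi|,|\pi'|\le c_1$. Indeed, removing $\pi'$ costs $C|\pi'|$, and what remains is a mixed second difference of $F$, because $F(b)=0$.

\smallskip
\emph{Step 4: the upper barrier.} Let $S:=(z^\tau\rho)^{\overline s-2}$. If $\rho\le z^{-\omega}$, then
\[
|D^2\overline w|\le C(z^K\rho^{\gamma-1}+S)\le Cz^{-(\gamma-1)(\omega-1-2\alpha)}+Cz^{-(\omega-\tau)(\overline s-2)} .
\]
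This tends to zero as $z\to\infty$, so the first inequality in (c) follows from \eqref{lipH}.

If $\rho\ge z^{-\omega}$, we take $d=\rho$ and set
\[
\pi:=\mathcal J^0(\overline w-P),\qquad\pi':=\mathcal J(\overline w-P)-\pi,\qquad\sigma:=\frac{\rho S}G=\frac{(z^\tau\rho)^{\overline s-2}}{z^K\rho^{\gamma-1}}\,.
\]
Then $|\pi|\le C\sigma$ and $|\pi'|\le C\sigma\rho/z$. The quantity $\sigma$ decreases with $\rho$. Evaluating it at $\rho=z^{-\omega}$ and using \eqref{par2}, we see that $\sigma\to0$ uniformly as $z\to\infty$. The linearizations at $z^KU_0$ (with $z$ fixed) and at $U_0$ coincide. So Taylor's formula and Lemma \ref{linear}(i) give
\[
F(b+\pi)=\frac\rho G\,z^{\tau(\overline s-2)}\mathcal L_0\overline W(x)+O(\sigma^2)\le-c\sigma+C\sigma^2 .
\]
By \eqref{bprime}, \eqref{second} and \eqref{P2}, for large $z$,
\[
\cN\overline w\le\cN P+S\,(-c+C\sigma+C\rho/z)\le C/z\le1/2 .
\]
Since $\mathcal J\overline w$ is close to $b$, we also have $D\overline w\neq0$ and $\rho|D^2\overline w|\le C|D\overline w|$. The first inequality in (c) now follows from \eqref{lipxi}.

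\smallskip
\emph{Step 5: the lower barrier.} At a fixed point $(x,z)\in\Omega$ we now take
\[
y:=x/\ell,\qquad d:=\ell\br y,\qquad S:=\br y^{\underline s-2}\ge1 .
\]
Then $\rho\le d\le2z^{1/2}$ and $G=\varepsilon\br y^\gamma$. Keeping $\varepsilon,\ell,\mu$ frozen at their values at $z$, consider the model function
\[
\Phi(\tilde x,\tilde z):=\varepsilon\ell\,(U_1+\mu\underline W)(\tilde x/\ell)+\varepsilon\tilde z .
\]
The vector $(DU_1(y),1)$ has length comparable to $\br y^\gamma$, while $\mu|D\underline W|\le C\mu\br y^{\gamma}$. So, for large $z$, the jet $\mathcal J\Phi$ lies in a fixed compact subset of $\{\xi\ne0\}$. Using $|D^ja_1(q)|\le C\br q^{-j}$, Taylor's formula and \eqref{Ui}, we find at $(x,z)$
\[
\cN\Phi=\frac1\mu\tr\big(a_1(DU_1+\mu D\underline W)(D^2U_1+\mu D^2\underline W)\big)=\mathcal L_1\underline W(y)+O\big(\mu\br y^{2\underline s-3-\gamma}\big).
\]
Since $\underline s<\gamma$, Lemma \ref{linear}(ii) yields
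\begin{equation}\label{model}
\cN\Phi\ge(4-C\mu)S .
\end{equation}

Next we compare $\underline w$ with $\Phi$. Write
\[
\mathcal J\Phi=b+\pi,\qquad\mathcal J\underline w=b+b'+\pi+\pi' .
\]
Since $z^KU_0(x)=\varepsilon\ell U_0(y)$, the term $\pi$ is the jet of $\varepsilon\tilde z+\varepsilon\ell V(\tilde x/\ell)+\ell^2\underline W(\tilde x/\ell)$ with frozen coefficients. Hence
\[
|\pi|\le C\sigma,\qquad\text{where}\quad\sigma:=\frac{\varepsilon+dS}G\le\br y^{-\gamma}+\mu .
\]
The derivative of $-z^{-\alpha}/\alpha$ is exactly $\varepsilon$. So $\pi'$ comes from its second derivative, which is $O(\varepsilon/z)$, and from those derivatives of $\varepsilon\ell V(x/\ell)$ and $\ell^2\underline W(x/\ell)$ that involve $z$. For any $\nu\in\R$ and any $C^1$ function $Z$,
\[
\partial_z\big(z^\nu Z(x/\ell)\big)=z^{\nu-1}\big(\nu Z+\lambda\,y\cdot DZ\big)(y).
\]
In view of the bounds on $V$ and $\underline W$, each $z$-derivative therefore contributes a factor $C/z$ where an $x$-derivative contributes $C/d$. Thus
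\[
|\pi'|\le C\sigma d/z .
\]

Fix $Y\ge1$ so large that $|\pi|\le c_1$ for $|y|\ge Y$ and large $z$. If $|y|\ge Y$, then $\rho\ge d/2$, and \eqref{bprime}, \eqref{second} give
\[
|\cN\underline w-\cN P-\cN\Phi|\le C\,\frac Gd\,\frac{\sigma d}z=C\,\frac{\varepsilon+dS}z\le CSz^{-1/2}.
\]
If $|y|\le Y$, we only use that $F$ is Lipschitz near $\mathcal J\Phi$, and we get
\[
|\cN\underline w-\cN\Phi|\le C\,\frac Gd\,|b'+\pi'|\le\frac{CG}z\le\frac{C\br Y^\gamma}z\,.
\]
In both cases \eqref{P2} and \eqref{model} imply $\cN\underline w\ge3S\ge3$ for large $z$. Since $\mathcal J\underline w-\mathcal J\Phi=O(z^{-1/2})$, we also have $D\underline w\ne0$ and $\rho|D^2\underline w|\le d|D^2\underline w|\le C|D\underline w|$. The second inequality in (c) follows from \eqref{lipxi}.
\end{proof}

\subsection{Proof of the nonuniqueness result}
The solutions are obtained by the usual exhaustion by balls under a growing barrier (see e.g.~\cite[Section 3]{GMP}), with boundary values that depend on $f$.

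\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the datum.} Let $N=3$ and $\Omega':=\{z\ge z_0+1,\ \rho\le z^\theta\}$. Take a smooth cut-off function $\chi$ with bounded gradient, supported in the interior of $\Omega$ and equal to $1$ on $\Omega'$. The function $\chi(\underline w+\overline w)/2$, extended by zero, belongs to $C^2(\R^3)$. We approximate it in $C^1$ by means of mollification and a locally finite partition of unity. By Proposition \ref{barriers}(a), this gives $u_0\in C^\infty(\R^3)$ with
\begin{equation}\label{datum}
|u_0|+|Du_0|\le C\br X^\kappa\quad\text{in }\R^3,\qquad\underline w<u_0<\overline w\quad\text{in }\Omega'.
\end{equation}

\emph{Step 2: the solutions.} For $f\in\mathcal A$ and $R>1$, let $u_{f,R}$ be the solution in $B_R\times(0,\infty)$ that equals $u_0(X)+f(t)$ on the parabolic boundary. By Proposition \ref{known}(i), the functions $u_{f,R}$ satisfy \eqref{order}, and
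\begin{equation}\label{apriori}
|u_{f,R}|\le C(\br X^2+\Lambda t)^{\kappa/2}+2t,
\end{equation}
because the right-hand side satisfies \eqref{crude}.

Fix $X_0$ and let $R>|X_0|+1$. By \eqref{apriori} we have $|u_{f,R}-u_0|\le M_0$ for $|X-X_0|\le1$ and $t\le1$, for some $M_0$ independent of $f$ and $R$. If $M_1$ is large, the functions $u_0\pm(M_0|X-X_0|^2+M_1t)$ are a supersolution and a subsolution there. Hence
\begin{equation}\label{initial}
|u_{f,R}(X_0,t)-u_0(X_0)|\le M_1t\qquad\text{for }0\le t\le1,
\end{equation}
where $M_1$ is locally bounded in $X_0$ and does not depend on $f$ or $R$.

By \eqref{apriori}, \eqref{initial} and Proposition \ref{known}(iii), there is a sequence $R_j\to\infty$ along which $u_{f,R_j}$ converges locally uniformly in $\R^3\times[0,\infty)$, for all $f$ in a countable subset of $\mathcal A$ that is dense for locally uniform convergence. Since the $u_{f,R}$ satisfy \eqref{order}, convergence holds for every $f\in\mathcal A$. The limits $u_f$ solve \eqref{cp} and satisfy \eqref{growth} and \eqref{order}.

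\smallskip
\emph{Step 3: the trace at infinity.} Fix an even integer $M\ge4$ with $\theta M>\kappa$, and let $\psi:=\eta e^t\rho^M$. By Proposition \ref{barriers}(c) and \eqref{lipH}, there is $C_1$, independent of $\eta$, such that in $\Omega$
\begin{align*}
F^+\big(D(\overline w+\psi),D^2(\overline w+\psi)\big)&\le\tfrac12+C_1\eta e^t\rho^{M-2},\\
F^-\big(D(\underline w-\psi),D^2(\underline w-\psi)\big)&\ge3-C_1\eta e^t\rho^{M-2}.
\end{align*}
Since $C_1\rho^{M-2}\le\rho^M+C_1^{M/2}$, we can fix $\eta>0$ so that $C_1\eta e^t\rho^{M-2}\le\psi_t+1/2$ for $t\le1$. As $1\le f'\le2$, the functions $\overline w+\psi+f$ and $\underline w-\psi+f$ are then a supersolution and a subsolution for $0<t<1$.

We claim that there are $z_1\ge z_0+1$ and $T_0\in(0,1)$ such that, for all $f\in\mathcal A$ and all large $R$,
\begin{equation}\label{sandwich}
\underline w-\psi\le u_{f,R}-f\le\overline w+\psi\qquad\text{in }\mathcal O_R\times[0,T_0],
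\end{equation}
where $\mathcal O_R:=B_R\cap\{z>z_1,\ \rho<z^\theta\}$. It is enough to check this on the four parts of the parabolic boundary.
\begin{itemize}
\item At $t=0$ and on $\partial B_R$ we have $u_{f,R}-f=u_0$, and \eqref{datum} applies.
\item Where $\rho=z^\theta$ and $t\le1$, we have $|u_{f,R}-f-u_0|\le Cz^\kappa$ by \eqref{apriori}, whereas $\psi\ge\eta z^{\theta M}$. We fix $z_1$ so that $Cz^\kappa\le\eta z^{\theta M}$ for $z\ge z_1$, and use \eqref{datum} again.
\item On the compact disc $\{z=z_1,\ \rho\le z_1^\theta\}$, the functions $\overline w-u_0$ and $u_0-\underline w$ have a positive lower bound, whereas $|u_{f,R}-f-u_0|\le Ct$ by \eqref{initial}. This determines $T_0$.
\end{itemize}
Thus \eqref{sandwich} holds. Letting $R=R_j\to\infty$ and restricting to the axis, where $\psi=0$, we obtain
\[
\underline w(0,z)\le u_f(ze_3,t)-f(t)\le0\qquad\text{for }z>z_1,\ 0\le t\le T_0 .
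\]
Now \eqref{trace} follows from Proposition \ref{barriers}(b). The choices $f(t)=\nu t$, $1\le\nu\le2$, give solutions that differ from one another at every time in $(0,T_0]$.

\smallskip
\emph{Step 4: higher dimensions.} If $N>3$, extend $u_0$ and $u_f$ so that they do not depend on the remaining variables $X'$. If $u_f-\varphi$ has a local maximum at some point, then $D_{X'}\varphi=0$ and $\Delta_{X'}\varphi\ge0$ there. So the value of $F^+$ for $\varphi$ is at least its value for the restriction of $\varphi$ to the first three variables, and $u_f$ is still a subsolution. In the same way it is a supersolution.
\end{proof}

\section{Uniqueness: proofs}\label{uni}

We use doubling of variables, as in \cite{GGIS,BBBL}. The penalization is a high power, and its size is tied to the scale of the localization.

\begin{proof}[Proof of Theorem \ref{uniq}]
We may assume $T<\infty$. Let $u,v$ be two solutions satisfying \eqref{tych}.

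We first show that they grow at most quadratically. The datum does, so we can take $\Psi=C(\br X^2+\Lambda_0 t)$ satisfying \eqref{crude} and $|u_0|\le\Psi(\cdot,0)$. For $\Lambda_1$ large, $\Gamma:=\exp\big((A+1)(1+\Lambda_1t)\br X^2\big)$ satisfies \eqref{crude} for $t\le1/\Lambda_1$. We compare $u$ and $v$ with $\pm(\Psi+\delta\Gamma)$ in large balls and let $\delta\to0$. This gives $|u|,|v|\le\Psi$ for $t\le1/\Lambda_1$, and after finitely many repetitions for all $t<T$.

Fix an even integer $j\ge4$ with $j(1-b)>2$. For $\eta>0$ and $R\ge1$ let
\[
\varphi(Z):=\eta R^{j-2}|Z|^j,\qquad\psi(X,t):=\eta e^{\Lambda t}\br{X/R}^4,
\]
where $\Lambda=\Lambda(N,p,j)$ is chosen below. We claim that, for large $R$,
\[
\Phi(X,Y,t):=u(X,t)-v(Y,t)-\varphi(X-Y)-\psi(X,t)-\psi(Y,t)-\frac\eta{T-t}\le0 .
\]

At $t=0$ we have $u_0(X)-u_0(Y)\le L|X-Y|$ with $L:=CR^b(\br{X/R}+\br{Y/R})$, and
\[
L|Z|-\varphi(Z)\le\Big(\frac{L^j}{\eta R^{j-2}}\Big)^{\frac1{j-1}}\le C_\eta\,R^{\frac{2-j(1-b)}{j-1}}\big(\br{X/R}+\br{Y/R}\big)^2 .
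\]
Hence $\Phi(\cdot,\cdot,0)\le0$ for large $R$. If the claim fails for such an $R$, then by the quadratic bound $\Phi$ attains a positive maximum at a point $(X,Y,t)$ with $0<t<T$. At that point let
\[
s:=\psi(X,t)+\psi(Y,t)\ge\eta,\qquad q:=D\varphi(X-Y),\qquad Q:=|D^2\varphi(X-Y)|.
\]
At both $X$ and $Y$ we have $|D\psi|\le Cs/R$ and $|D^2\psi|\le Cs$. Here and below $C$ depends only on $N,p,j$.

We apply the parabolic theorem of sums \cite[Theorem 8.3]{CIL} to $u-\psi$ and $v+\psi$, and use the equation together with \eqref{lipH}. We obtain symmetric matrices $H,H'$ and unit vectors $e,e'$ such that
\[
\begin{pmatrix}H&0\\0&-H'\end{pmatrix}\le CQ\begin{pmatrix}I&-I\\-I&I\end{pmatrix},\qquad\Lambda s\le\tr\big(a(e)H\big)-\tr\big(a(e')H'\big)+Cs .
\]
The vectors $e$ and $e'$ are the directions of $q+D\psi(X,t)$ and $q-D\psi(Y,t)$, whenever these do not vanish. Testing the matrix inequality on the columns of $a(e)^{1/2}=I+(\sqrt{p-1}-1)\,e\otimes e$ and of $a(e')^{1/2}$, we get
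\[
\Lambda s\le CQ|e-e'|^2+Cs .
\]
If $q=0$, then $X=Y$ and $Q=0$. Otherwise $|e-e'|\le C\min\{1,s/(R|q|)\}$. With $\nu:=(j-2)/(j-1)$ we then have
\[
|e-e'|^2\le C\Big(\frac s{R|q|}\Big)^\nu,\qquad Q\le C\eta^{1-\nu}(R|q|)^\nu,
\]
so that $Q|e-e'|^2\le C\eta^{1-\nu}s^\nu\le Cs$. In both cases $\Lambda s\le Cs$, which is false for $\Lambda$ large. The claim is proved.

Taking $X=Y$, and letting first $R\to\infty$ and then $\eta\to0$, we conclude that $u\le v$. By symmetry, $u=v$.
\end{proof}

\end{document}
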